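\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\PGL}{\mathop{\mathrm{PGL}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Ker}{\mathop{\mathrm{Ker}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newproof{proof}{Proof}

\begin{document}

\title{The Erd\H{o}s-Ko-Rado property of transitive permutation groups
  is coNEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive permutation group has the EKR property if no intersecting
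subset is larger than a point stabilizer, and the strict EKR property
if, in addition, only the cosets of the point stabilizers attain this
size. Meagher and Spiga asked whether the groups with the strict EKR
property can be characterized. We prove that recognizing either
property from a list of generators is coNEXP-complete, even for soluble
$\{2,3\}$-groups of derived length at most $3$. It follows, with no
unproved hypothesis, that neither property is decidable in polynomial
time, and that neither its presence nor its absence has short,
efficiently checkable certificates.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} says that, for
$n\geq 2k$, no family of pairwise intersecting $k$-subsets of an $n$-set
is larger than the family of all $k$-subsets through a point. Analogues
are known for many other structures; the book~\cite{GMbook} surveys them.

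This paper is about the analogue for a transitive permutation group $G$
on a finite set $\Omega$. Call $S\subseteq G$ \emph{intersecting} if
$g^{-1}h$ has a fixed point whenever $g,h\in S$. These are the
independent sets of the \emph{derangement graph} of $G$, in which $g$
and $h$ are joined when $g^{-1}h$ fixes no point. The cosets of the
point stabilizers are intersecting sets of size $|G|/|\Omega|$. The
\emph{intersection density} $\rho(G)$ is the maximum size of an
intersecting set divided by $|G|/|\Omega|$. The group has the \emph{EKR
property} if $\rho(G)=1$, and the \emph{strict EKR property} if every
intersecting set of maximum size is a coset of a point stabilizer.

Frankl and Deza~\cite{FD} showed that $\Sym(n)$ has the EKR property,
and the strict version is due to Cameron and Ku~\cite{CK} and to Larose
and Malvenuto~\cite{LM}. Meagher and Spiga~\cite{MS} used characters to
establish the strict EKR property for $\PGL(2,q)$ on the projective
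line. They then asked which other groups have this property, and whether
these groups can be characterized~\cite[Section~6]{MS}; see
also~\cite{AM}. The three conjectures that close their paper have since
been settled~\cite{LPSX,Sp,Pa}. The EKR property is now known for all
$2$-transitive groups~\cite{MST}, all nilpotent transitive
groups~\cite{BM} and all transitive groups of prime power
degree~\cite{HKMM}, while $\rho(G)$ is unbounded in
general~\cite{LSP}. Recently Frelih, Hujdurovi\'c and Kutnar~\cite{FHK}
reduced the problem of whether \emph{all} transitive actions of a group
have the EKR property to conditions on its chief factors. None of these
results gives a criterion for an arbitrary transitive group.

We show that no usable criterion exists. In all algorithmic statements
a permutation group is given by a list of generating permutations.
Recall that \cls{NEXP} is the class of problems solvable in
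nondeterministic exponential time, and that \cls{coNEXP} consists of
their complements. Completeness refers to polynomial-time many-one
reductions.

\begin{theorem}\label{main}
Deciding whether a transitive permutation group has the EKR property is
\cls{coNEXP}-complete, and so is deciding whether it has the strict EKR
property. Both problems remain \cls{coNEXP}-hard for soluble groups of
derived length at most $3$ and exponent dividing $24$, even under the
promise that the group either has the strict EKR property or fails to
have the EKR property.
\end{theorem}

Unlike \cls{NP}-hardness, this has unconditional consequences.

\begin{corollary}\label{uncond}
Neither of the two problems in Theorem~\ref{main} belongs to
$\cls{NP}\cup\cls{coNP}$. Moreover, there is $\varepsilon>0$ such that
neither can be solved in time $O(2^{\ell^\varepsilon})$ on inputs of
length $\ell$.
\end{corollary}

Thus there is no theorem of the form ``$G$ has the (strict) EKR property
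if and only if $G$ has a configuration of type $X$'', where a
configuration consists of polynomially many elements, subgroups, block
systems and the like, subject to conditions that can be checked in
polynomial time. There is no such theorem with ``has no configuration of
type $X$'' either.

The closest hardness results that we know are the following. Cameron and
Wu~\cite{CW} proved that it is \cls{NP}-complete to decide whether an
intransitive group contains a derangement. The clique number is
\cls{NP}-hard for explicitly given circulants~\cite{CGV} and Cayley
graphs of elementary abelian groups~\cite{GR}. Those graphs are not
required to be derangement graphs of transitive groups, and the
threshold in those problems is part of the input. In our setting the
non-derangements must be the conjugates of a \emph{single} subgroup of
small index, and the threshold is the order of that subgroup.

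Several of our devices have precedents. Semidirect products built from
codes were used to produce groups of large intersection density
in~\cite{HKKMMO}, and sets whose differences lie in a union of subspaces
appear in~\cite{FHK}. Translation-invariant constraints were shown to
give \cls{NEXP}-complete problems by Gottesman and Irani~\cite{GI}, and
Greenfeld and Tao~\cite{GT} express functional equations by forcing a
subset of a product to be the graph of a function. We store a vector as
its table of inner products, as in~\cite{ALMSS}, and our group of signs
is the BCH sample space of~\cite{ABI}.

Section~\ref{general} introduces arrangements of subspaces and their
intersecting sets. In Section~\ref{groups} we show that the intersection
problem of any arrangement is that of a transitive group of polynomial
degree. Section~\ref{aux} constructs the three arrangements that are
combined in Section~\ref{mainSec} to prove Theorem~\ref{main}.
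Section~\ref{comments} discusses approximation and the limits of the
result.

\section{General results}\label{general}

Throughout, $\F$ is the field with three elements, and vector spaces are
finite-dimensional over $\F$ unless we say otherwise.

An \emph{arrangement of rank $r\geq1$} on a vector space $V$ is a
non-empty list $\cA$ of subspaces of $V$, each of codimension at most
$r$. The number $r$ is part of the data, so we are free to increase it.
We write $Z(\cA)$ for the union of the subspaces in the list. A subset
$S$ of $V$ is \emph{$\cA$-intersecting} if $S-S\subseteq Z(\cA)$. This
property is preserved by translations and by negation. Let $\alpha(\cA)$
be the maximum size of an $\cA$-intersecting set, and put
\[
\delta(\cA)=3^r\,\frac{\alpha(\cA)}{|V|}.
\]
In algorithms, subspaces are given by bases.

\begin{lemma}\label{operations}
Let $\cA$ and $\cA'$ be arrangements of ranks $r$ and $r'$ on $V$ and
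$V'$.
\begin{enumerate}
\item[(a)] The subspaces $W\times W'$, for $W\in\cA$ and $W'\in\cA'$,
form an arrangement $\cA\times\cA'$ of rank $r+r'$, and
$\delta(\cA\times\cA')=\delta(\cA)\delta(\cA')$.
\item[(b)] If $V=V'$, the subspaces $W\cap W'$ form an arrangement of
rank $r+r'$ with union $Z(\cA)\cap Z(\cA')$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $Z(\cA\times\cA')=Z(\cA)\times Z(\cA')$, a subset of $V\times V'$ is
intersecting exactly when both of its projections are. This gives~(a),
and (b) is clear.
\end{proof}

By part~(b), we may define an arrangement by imposing a bounded number
of conditions, provided each condition alone defines the union of an
arrangement of bounded rank. The next lemma supplies two kinds of such
conditions.

\begin{lemma}\label{conditions}
Fix $k\geq1$. Let $V=Y\times U$ with $Y=\F^N$, let $\kappa:V\to\F^k$ be
linear, and let $Q\subseteq\F^k$ satisfy $Q=-Q$. Consider either of the
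following conditions on $v=(y,u)$.
\begin{enumerate}
\item[(a)] If $y\in K$, then $\kappa(v)\in Q$. Here $K$ is a subspace of
$Y$, and we assume that $0\in Q$.
\item[(b)] If $y\in E\cup-E$, then $\kappa(v)\in Q$. Here $E$ is a set
of standard basis vectors of $Y$.
\end{enumerate}
The set of vectors satisfying the condition is the union of an
arrangement of rank $\max\{k,2\}$, which can be constructed in
polynomial time.
\end{lemma}
\begin{proof}
(a) Let $\ell_1,\ldots,\ell_s$ be linear functionals on $Y$ with common
kernel $K$. Take the subspaces
\[
\{v\mid \kappa(v)\in\F z\}\quad(z\in Q),\qquad
\{v\mid\kappa(v)=\ell_i(y)z\}\quad(z\in\F^k,\ 1\leq i\leq s).
\]
All their vectors satisfy the condition. Those of the first kind cover
the vectors with $\kappa(v)\in Q$, and those of the second kind cover
the vectors with $y\notin K$.

(b) Let $\sigma(y)$ be the sum of the coordinates of $y$ at the members
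of $E$. Take the subspaces
\[
\{\sigma(y)=0\},\qquad \{\kappa(v)=\sigma(y)z\},\qquad
\{y_i=\pm\sigma(y),\ y_j=\pm\sigma(y)\},
\]
for all $z\in Q$, all $i\neq j$ and all four choices of signs. If
$y\in E\cup-E$, then $\sigma(y)=\pm1$ and $y$ has a single non-zero
coordinate. Such a vector $(y,u)$ can lie only in a subspace of the
second kind, and then $\kappa(v)\in Q$. Conversely, let $v$ satisfy the
condition, with $\sigma(y)\neq0$. If $\kappa(v)\in Q$, then $v$ is in a
subspace of the second kind. Otherwise $y\notin E\cup-E$. As
$\sigma(y)\ne0$, the vector $y$ then has at least two non-zero
coordinates, and $v$ is in a subspace of the third kind.
\end{proof}

Given a vector space with a basis $X$, we call a vector $a-b$, with
$a,b\in X$ distinct, a \emph{root} with \emph{head} $a$ and \emph{tail}
$b$. A root determines its head and its tail.

\begin{lemma}\label{roots}
Let $T$ be a set of at least four vectors, any two of which differ by a
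root. Then $T\subseteq x+X$ or $T\subseteq x-X$ for some vector $x$.
\end{lemma}
\begin{proof}
We may assume that $0\in T$, so that the other members of $T$ are roots.
If two roots have different heads and different tails and are not
opposite, their difference has three or four non-zero coordinates. Hence
any two roots in $T$ share their head, share their tail, or are
opposite. No root shares a head or a tail with each of $a-b$ and $b-a$,
so $|T|\geq4$ excludes opposite roots.

Suppose that $T$ contains distinct roots $a-b$ and $a-b'$. A further
root in $T$ cannot have both $b$ and $b'$ as its tail, so it has head
$a$, and $T\subseteq a-X$. Likewise, if two roots in $T$ have the same
tail $b$, then $T\subseteq -b+X$.
\end{proof}

Finally we recall the problem from which we reduce. A Boolean circuit
with $2n$ inputs \emph{describes} the graph on $\{0,1\}^n$ in which
distinct $x,x'$ are adjacent if the circuit accepts $(x,x')$ or
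$(x',x)$.

\begin{theorem}[Papadimitriou and Yannakakis~\cite{PY}]\label{succinct}
It is \cls{NEXP}-complete to decide whether the graph described by a
given circuit is $3$-colourable.
\end{theorem}

\section{From arrangements to transitive groups}\label{groups}

The aim of this section is the following result. The arrangement in it
need not have any symmetry.

\begin{theorem}\label{realize}
Fix positive integers $r$ and $j$. Given an arrangement $\cA$ of rank
$r$, one can construct in polynomial time generators of a transitive
permutation group $G$ such that
\[
\rho(G)=\max\{1,\ \delta(\cA)/2^j\},
\]
and such that $G$ has the strict EKR property if and only if
$\delta(\cA)<2^j$. The group $G$ has derived length at most $3$ and
exponent dividing $24$.
\end{theorem}

We first replace $\cA$ by an arrangement whose subspaces form one orbit
of a small $2$-group. For this we need a labelling of a field in which
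every short pattern occurs.

\begin{lemma}\label{labelling}
Fix $t\geq1$. Given a set $\cL$ of size $m\geq1$, one can construct, in
time polynomial in $m$, a field $\F_q$ of characteristic $2$ and a
family $(\varphi_i)_{i\in\F_q}$ of elements of $\cL$ with the following
property. For every $I\subseteq\F_q$ with $1\leq|I|\leq t$ and every
family $(\psi_i)_{i\in I}$ in $\cL$, there is $c\in\F_q$ with
$\varphi_{i+c}=\psi_i$ for all $i\in I$.
\end{lemma}
\begin{proof}
The translates $I+c$ and $I+c'$ meet only if $c-c'\in I-I$. So for each
$I$ we can greedily select at least $q/t^2$ elements $c$ for which the
sets $I+c$ are pairwise disjoint. Call a pair $(I,\psi)$ \emph{bad} if
none of the selected $c$ works for it. There are at most $(qm)^t$ pairs.
If the $\varphi_i$ are chosen independently and uniformly at random, the
expected number of bad pairs is at most
\[
(qm)^t\exp\left(-\frac{q}{t^2m^t}\right).
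\]
This is less than $1$ when $q$ is the least power of $2$ exceeding
$C_tm^{t+1}$, for a suitable constant $C_t$. Now fix the $\varphi_i$ one
at a time, never increasing the conditional expectation of the number of
bad pairs. This takes polynomial time, because the conditional
probability that a pair is bad is a product over disjoint translates. At
the end no pair is bad.
\end{proof}

Let $\cA$ be an arrangement of rank $r$ on $V$. Factoring out the
intersection of its subspaces does not change $\delta(\cA)$, so we
assume that this intersection is zero. We may also assume that $V\neq0$:
otherwise replace $\cA$ by the four lines through the origin of $\F^2$,
which also has $\alpha(\cA)=|V|$.

Let $\cL$ be the set of all linear maps $V\to\F^r$ whose kernel belongs
to $\cA$. There are at most $3^{r^2}$ of them for each subspace. A vector
lies in $Z(\cA)$ if and only if some member of $\cL$ vanishes on it.
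Also, since every non-zero vector lies outside some member of $\cA$,
\begin{equation}\label{anyvalue}
\{\varphi(x)\mid\varphi\in\cL\}\supseteq\F^r\setminus\{0\}
\qquad\textrm{for every non-zero }x\in V.
\end{equation}
Apply Lemma~\ref{labelling} to $\cL$ with $t=2r$.

Let $\cP$ be the additive group of polynomials $P(\xi)$ over $\F_q$ of
degree less than $4r$. Let $A$ be the set $\cP\times\F_q$ with the
product
\[
(P,c)(P',c')=(P(\xi)+P'(\xi-c),\ c+c').
\]
This is a metabelian group of order $q^{4r+1}$ and exponent dividing
$4$. For $x\in\F_q$ put $\epsilon(x)=(-1)^{\Tr(x)}\in\F$, where $\Tr$ is
the trace to $\F_2$. The group $A$ acts linearly on
$\widetilde V=\bigoplus_{i\in\F_q}V$ by
\[
((P,c)v)_i=\epsilon(P(i))\,v_{i-c}.
\]
Define $\omega:\widetilde V\to\F^r$ by
$\omega(v)=\sum_i\varphi_i(v_i)$. Every member of $\cL$ occurs among the
$\varphi_i$, so $\omega$ is onto by~(\ref{anyvalue}). We have
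\begin{equation}\label{coordinate}
\omega((P,c)v)=\sum_{i\in\F_q}\epsilon(P(i+c))\,\varphi_{i+c}(v_i).
\end{equation}
Let $\widetilde\cA$ be the arrangement of rank $r$ formed by the
subspaces $a\Ker\omega$, for $a\in A$. Thus $v\in Z(\widetilde\cA)$ if
and only if (\ref{coordinate}) vanishes for some $(P,c)$.

\begin{proposition}\label{symmetrize}
A vector $v\in\widetilde V$ lies outside $Z(\widetilde\cA)$ if and only
if it has exactly one non-zero component and this component lies outside
$Z(\cA)$. Moreover, $\delta(\widetilde\cA)=\delta(\cA)$, and the
subspaces in $\widetilde\cA$ have zero intersection.
\end{proposition}
\begin{proof}
We start with an observation. Fix $c$, and for $J\subseteq\F_q$ with
$|J|\leq 2r$ consider the homomorphism
\[
\chi_J:\cP\to\{\pm1\},\qquad \chi_J(P)=\prod_{i\in J}\epsilon(P(i+c)).
\]
The values of $P$ at any $4r$ points can be prescribed arbitrarily, so
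these homomorphisms are distinct. By Dedekind's lemma they are linearly
independent over $\F$.

Let $s$ be the number of non-zero components of $v$. If $s=0$, then
$v\in Z(\widetilde\cA)$. If $s=1$ and $v_i\neq0$, then
(\ref{coordinate}) equals $\pm\varphi_{i+c}(v_i)$, and $\varphi_{i+c}$
runs over all of $\cL$. So $v\in Z(\widetilde\cA)$ if and only if
$v_i\in Z(\cA)$.

Assume $2\leq s\leq 2r$. There are $s$ non-zero vectors of $\F^r$ with
sum zero: use pairs $z,-z$ and at most one triple $z,z,z$. By
(\ref{anyvalue}) and Lemma~\ref{labelling}, for some $c$ these are the
vectors $\varphi_{i+c}(v_i)$ with $v_i\neq0$. Then (\ref{coordinate})
vanishes at $(0,c)$.

Assume $s>2r$, and let $I$ be a set of $2r$ indices with $v_i\neq0$. By
(\ref{anyvalue}) and Lemma~\ref{labelling}, we can choose $c$ so that
each standard basis vector of $\F^r$ occurs exactly twice among the
vectors $\varphi_{i+c}(v_i)$ with $i\in I$. Let $f_l(P)$ be the $l$th
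coordinate of (\ref{coordinate}). It is a linear combination of the
$\chi_{\{i\}}$, in which exactly two indices from $I$ occur, both with
coefficient $1$. These $r$ pairs of indices partition $I$. The function
\[
f=\prod_{l=1}^r(1-f_l^2):\cP\to\F
\]
is a linear combination of the $\chi_J$ with $|J|\leq2r$. A term $\chi_I$
arises only from $(-1)^r\prod_lf_l^2$, and only by using every index of
$I$ exactly once. Its coefficient is therefore $(-2)^r\neq0$. By linear
independence, $f(P)\neq0$ for some $P$. For this $P$ every $f_l(P)$ is
zero, so $v\in Z(\widetilde\cA)$. This proves the first assertion.

It follows that an $\widetilde\cA$-intersecting set meets each coset of
one summand $V$ of $\widetilde V$ in at most $\alpha(\cA)$ vectors.
Conversely, if $S$ is $\cA$-intersecting, then the first assertion shows
that $\{v\mid\sum_iv_i\in S\}$ is $\widetilde\cA$-intersecting. Hence
$\alpha(\widetilde\cA)/|\widetilde V|=\alpha(\cA)/|V|$.

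Finally, if $v_i\neq0$, choose $c$ with $\varphi_{i+c}(v_i)\neq0$. By
linear independence, (\ref{coordinate}) is non-zero for some $P$. So $v$
does not lie in every member of $\widetilde\cA$.
\end{proof}

The group $\widetilde V\rtimes A$, acting on the cosets of
$\Ker\omega$, has intersection density $\delta(\cA)$. We now adjoin a
module in characteristic $2$. It enlarges the point stabilizers by a
factor $2^j$, but it is of no use to the intersecting sets that do not
lie in a coset of a point stabilizer.

\begin{proof}[of Theorem~\ref{realize}]
Left multiplication by an element of $A$ is an $\F_2$-affine map of
$\cP\times\F_q$. Hence $A$ acts linearly on the $\F_2$-space
$M=\F_2\times\cP\times\F_q$ by
\[
(P,c)(x,P',c')=(x,\ xP(\xi)+P'(\xi-c),\ xc+c'),
\]
and the vectors $\beta_b=(1,b)$, for $b\in A$, satisfy
$a\beta_b=\beta_{ab}$. They are distinct and have first coordinate $1$,
so any three of them are linearly independent over $\F_2$. Put
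$L_a=\{0,\beta_a\}^j\leq M^j$. Then $|L_a|=2^j$, and
\begin{equation}\label{direct}
L_a+L_b+L_c\textrm{ is a direct sum whenever }a,b,c\textrm{ are distinct.}
\end{equation}

Let $G=(\widetilde V\times M^j)\rtimes A$ and $H=\Ker\omega\times L_1$,
where $1$ is the identity of $A$. The group $G$ is an extension of an
abelian group of exponent $6$ by $A$, which gives the claims on derived
length and exponent. The conjugates of $H$ are the subgroups
\[
H_a=a\Ker\omega\times L_a\qquad(a\in A).
\]
Their intersection is trivial by Proposition~\ref{symmetrize}, so $G$
acts faithfully on the cosets of $H$. The degree is $3^r|A|^{j+1}$,
which is polynomial in the size of the input. We can multiply in $G$ and
test membership in $H$ in polynomial time. So we can enumerate the
cosets and write down the permutations induced by $A$ and by bases of
$\widetilde V$ and $M^j$.

Let $S$ be an intersecting set of $G$. After a translation we may assume
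that $S$ contains the identity. Then $S\subseteq\widetilde V\times M^j$,
and both $S$ and $S-S$ are contained in $\bigcup_aH_a$.

Suppose that $S$ contains an element $s=(v,m)$ with $m\neq0$. There is a
unique $a$ with $m\in L_a$, and so $s\in H_a$. We claim that
$S\subseteq H_a$. Let $s'=(v',m')\in S$, say $s'\in H_b$ and
$s-s'\in H_c$. If $m'=0$, then $m\in L_c$, so $c=a$ and $s'\in H_a$. If
$m'\neq0$, then $m'\in L_b$ and $m-m'\in L_c$ force $b=a$
by~(\ref{direct}). The claim follows.

Otherwise $S\subseteq\widetilde V\times\{0\}$. A subset of
$\widetilde V\times\{0\}$ is intersecting in $G$ exactly when it is
$\widetilde\cA$-intersecting. As $|H|=2^j|\widetilde V|/3^r$,
Proposition~\ref{symmetrize} shows that the largest such sets have size
$|H|\delta(\cA)/2^j$. They are not cosets of point stabilizers, because
$L_a\neq0$. This gives the formula for $\rho(G)$ and the criterion for
the strict EKR property.
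\end{proof}

\section{Auxiliary lemmas}\label{aux}

We construct three arrangements. The first detects $3$-colourability,
although only through an exponentially small change in $\delta$. The
second increases $\delta$ by a still smaller proportion. The third turns
powers of $3$ into powers of $2$. For the first we need to express a
computation by linear equations in signs.

\begin{lemma}\label{signs}
Given a Boolean circuit recognizing a set $\Pi\subseteq\F^k$ with
$\Pi=-\Pi$, one can construct in polynomial time a subspace $R$ of some
$\F^t$ and a linear map $B:\F^t\to\F^k$ such that
$\Pi=B(R\cap\{\pm1\}^t)$.
\end{lemma}
\begin{proof}
Read $1$ as true and $-1$ as false. Every element of $\F$ is a sum of
two signs. Build a circuit of NAND gates, with inputs $p_i,p_i'$ for
$1\leq i\leq k$, that accepts exactly when $(p_i+p_i')_i\in\Pi$. Take a
variable for each input and each gate, and one more variable $z$. For
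each gate $g$ with inputs $a,b$, take three further variables, and
require them to equal
\[
a+g+z,\qquad b+g+z,\qquad a+b+g.
\]
Require also that the output gate equal $-z$. These linear equations
define $R$, and $B$ sends a vector to $(p_i+p_i')_i$.

Three signs have non-zero sum in $\F$ if and only if they are not all
equal. So, when $z=-1$, the three sums above are all non-zero exactly
when $g$ is the NAND of $a$ and $b$. The vectors of $R\cap\{\pm1\}^t$
with $z=-1$ thus correspond to the accepting computations, and their
images form $\Pi$. The vectors with $z=1$ are their negatives, and their
images form $-\Pi=\Pi$.
\end{proof}

\begin{proposition}\label{colouring}
There is a constant $r_1$ with the following property. Given a circuit
describing a graph $\Gamma$, one can construct in polynomial time an
arrangement $\cC$ of rank $r_1$ on a space $\F^N\times\F^{15}$ such that
$\alpha(\cC)\leq3^N$, with equality if and only if $\Gamma$ is
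$3$-colourable.
\end{proposition}
\begin{proof}
Let $\{0,1\}^n$ be the vertex set of $\Gamma$ and put $d=n+1$. Define a
graph $\Delta$ on $\F^d$ by placing one copy of $\Gamma$ on the vectors
$(1,x)$, a second copy on the vectors $-(1,x)$, and leaving the other
vertices isolated. Then $\Delta$ is $3$-colourable if and only if
$\Gamma$ is. Let $\Pi$ be the set of all
$(x,c,x',c')\in\F^d\times\F\times\F^d\times\F$ such that
\[
c=c'\textrm{ if }x=x',\qquad
c\neq c'\textrm{ if }x\textrm{ and }x'\textrm{ are adjacent in }\Delta.
\]
We have $\Pi=-\Pi$, and a circuit for $\Pi$ is easily obtained from the
given one. Let $R\leq\F^t$ and $B$ be as in Lemma~\ref{signs}.

\smallskip\noindent\emph{The arrangement.}
Let $J$ be the linear map of $\F^d$ with $Je_i=e_{i+1}$ for $i<d$ and
$Je_d=0$. Put $W=\F^d\times\F^d$. We define linear maps
$T_i:\F^t\to E_i$ and subspaces $K_i\leq W$ by the following table, in
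which $B\Lambda=(x,c,x',c')$ and $z$ ranges over $\F^d$.
\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\\hline
E_i&\F^t&\F^{d+1}&\F^{d+1}&\F^d&\F^d\\
T_i\Lambda&\Lambda&(x,c)&(x',c')&x-x'&x-Jx'\\
K_i&0&\{(0,z)\}&\{(z,0)\}&\{(z,z)\}&\{(Jz,z)\}
\end{array}
\]
Let
\[
Y=W\times\F^t\times E_0\times\cdots\times E_4,\qquad N=\dim Y,
\]
and write $y=(w,h,h_0,\ldots,h_4)$, with $w=(w_1,w_2)$. Let
$e^\bullet$ and $e^\circ$ be the first standard basis vectors of the
factors $W$ and $E_1$. Let $\pi(y)\in\F^2$ be the pair of coordinates of
$y$ at $e^\bullet$ and $e^\circ$. Let $U=\F^6\times\F^9$, where $\F^9$
has a basis $(u_s)$ indexed by $s=(s_1,s_2)\in\F^2$. Transposes and
orthogonal complements refer to the standard bilinear forms
$\langle\ ,\ \rangle$.

Consider the following conditions on a function
$(f,f_0,\ldots,f_4,g):Y\to U$, where $g$ is the component in $\F^9$ and
$0\leq i\leq4$.
\begin{enumerate}
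\item[(C1)] $f(y)$ depends only on $w$ and $h+R^\perp$.
\item[(C2)] $f_i(y)$ depends only on $w+K_i$ and $h_i$.
\item[(C3)] $f(y)+f_i(y)$ depends only on $w$ and $h+T_i^{\top}h_i$.
\item[(C4)] $f(y+e)\neq f(y)$ for all $y$ and every standard basis
vector $e$ of the factor containing $h$.
\item[(C5)] For all $y,y'$ there is $s\in\F^2$ with
$g(y')-g(y)=u_{s+\pi(y'-y)}-u_s$.
\item[(C6)] For all $y$ there is $s\in\F^2$ with
$g(y+e^\circ)-g(y)=u_{s+(0,1)}-u_s$ and $f_1(y+e^\circ)-f_1(y)=s_1$.
\end{enumerate}
Each of these says that all differences $(y,u)$ of two points of the
graph of the function satisfy a condition of the kind in
Lemma~\ref{conditions}. Indeed, (C1)--(C3) are of kind~(a) with $k=1$ and
$Q=\{0\}$, and (C4) is of kind~(b) with $k=1$ and $Q=\{\pm1\}$. For (C5)
use kind~(a) with $K=Y$, with $\kappa$ recording $\pi(y)$ and the
$g$-component of $u$, and with
\[
Q=\{(p,\ u_{s+p}-u_s)\mid p,s\in\F^2\}.
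\]
For (C6) use kind~(a) with $K=\F e^\circ$, with $\kappa$ recording also
the $f_1$-component, and with
\[
Q=\{0\}\cup\{\pm((0,1),\ u_{s+(0,1)}-u_s,\ s_1)\mid s\in\F^2\}.
\]
We add one more condition of kind~(a): if $y=0$, then $u=0$. This makes
fifteen conditions, each with $k\leq15$. By Lemmas~\ref{conditions}
and~\ref{operations}(b), the vectors of $Y\times U$ satisfying all of
them form the union of an arrangement $\cC$ of constant rank, which can
be constructed in polynomial time.

By the last condition, a $\cC$-intersecting set has at most one point
above each $y\in Y$. Hence $\alpha(\cC)\leq3^N$, with equality if and
only if some function satisfies (C1)--(C6).

\smallskip\noindent\emph{From a colouring to a function.}
Let $\chi:\F^d\to\F$ be a proper colouring of $\Delta$. For each $w\in W$
choose $\Lambda(w)\in R\cap\{\pm1\}^t$ with
$B\Lambda(w)=(w_1,\chi(w_1),w_2,\chi(w_2))$, and set
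\[
f(y)=\langle\Lambda(w),h\rangle,\qquad
f_i(y)=\langle T_i\Lambda(w),h_i\rangle,\qquad g(y)=u_{\pi(y)}.
\]
Conditions (C1) and (C4) hold because $\Lambda(w)\in R\cap\{\pm1\}^t$,
and (C3) is immediate. The table shows that $T_i\Lambda(w)$ depends only
on $w+K_i$, which gives (C2). Conditions (C5) and (C6) hold with
$s=\pi(y)$.

\smallskip\noindent\emph{From a function to a colouring.}
Suppose that (C1)--(C6) hold. By (C1) and (C2) we may write $f(w,h)$ and
$f_i(w,h_i)$, and (C3) gives
\[
f(w,h+T_i^\top h_i)-f(w,h)=f_i(w,h_i)-f_i(w,0).
\]
The right-hand side does not involve $h$. So the case $i=0$ shows that
$f(w,h)=f(w,0)+\langle\Lambda(w),h\rangle$ for some
$\Lambda(w)\in\F^t$, and then
\begin{equation}\label{tables}
f_i(w,h_i)=f_i(w,0)+\langle T_i\Lambda(w),h_i\rangle\qquad(0\leq i\leq4).
\end{equation}
By (C1) and (C4) we have $\Lambda(w)\in R\cap\{\pm1\}^t$, so
$B\Lambda(w)\in\Pi$. By (C2) and (\ref{tables}), $T_i\Lambda(w)$ depends
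only on $w+K_i$. For $i=1,2$ this says that
\begin{equation}\label{record}
B\Lambda(w)=(\lambda(w_1),\gamma(w_1),\lambda'(w_2),\gamma'(w_2))\in\Pi
\end{equation}
for some functions $\lambda,\lambda':\F^d\to\F^d$ and
$\gamma,\gamma':\F^d\to\F$. For $i=3$ it says that
\[
\lambda(w_1+z)-\lambda(w_1)=\lambda'(w_2+z)-\lambda'(w_2)
\]
for all $w_1,w_2,z$. Hence $\lambda$ and $\lambda'$ are affine maps with
the same linear part $D$. The case $i=4$ now gives $DJ=JD$.

We show that $D$ is invertible. Identify the plane
$\F e^\bullet+\F e^\circ$ with $\F^2$ by means of $\pi$. By (C5), the
nine values of $g$ on this plane differ pairwise by roots. By
Lemma~\ref{roots}, $g(p)=x+\tau u_{\psi(p)}$ for some vector $x$, sign
$\tau$ and map $\psi:\F^2\to\F^2$. Comparing heads and tails in (C5), we
get $\psi(p)=\psi(0)+\tau p$. The element $s$ given by (C6) at $y=p$ is
$\psi(p)$ or $\psi(p+e^\circ)$, so in either case
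$s_1=\psi(0)_1+\tau p_1$. On the other hand, by (C6) and (\ref{tables}),
$s_1$ is the first coordinate of $\lambda(p_1e_1)$. So the first
coordinate of $De_1$ is $\tau$. Since $De_i=J^{i-1}De_1$, the matrix of
$D$ is triangular with all diagonal entries equal to $\tau$.

Thus $\lambda$ and $\lambda'$ are bijections. Put
$\chi=\gamma\circ\lambda^{-1}$ and $\chi'=\gamma'\circ(\lambda')^{-1}$.
By (\ref{record}), $(x,\chi(x),x',\chi'(x'))\in\Pi$ for all
$x,x'\in\F^d$. Taking $x=x'$ gives $\chi=\chi'$, and taking $x,x'$
adjacent shows that $\chi$ is a proper $3$-colouring of $\Delta$.
\end{proof}

In the second arrangement an obvious intersecting set can be improved,
but only by an exponentially small proportion.

\begin{proposition}\label{bonus}
There is a constant $r_2$ with the following property. Given $N\geq1$,
one can construct in time polynomial in $N$ an arrangement $\cB$ of rank
$r_2$ on a space $V$ such that
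\[
3^{-6}<\frac{\alpha(\cB)}{|V|}\leq3^{-6}(1+3^{-N}).
\]
\end{proposition}
\begin{proof}
We need linear functionals $\eta_1,\ldots,\eta_m$ on $\F^N$ such that
every non-zero $w$ has $\eta_k(w)\neq0$ for at least $m/3$ values of
$k$. Take an extension field $\F'$ of $\F$ with $2N\leq|\F'|<6N$, and
use the functionals $w\mapsto\ell(\sum_iw_ix^{i-1})$, where $x\in\F'$
and $\ell:\F'\to\F$ is linear. For $w\neq0$ the inner sum is non-zero
for at least half of the $x$, and then two thirds of the $\ell$ do not
vanish on it. Here $m<36N^2$.

Let $Y=\F^N\times\F^m$, write $y=(w,h)$, and let
$E=\{e_1,\ldots,e_m\}$ be the standard basis of the second factor. Let
$U$ have the basis $X=\{a_1,a_2,a_3,b_1,b_2,b_3,c\}$ and put
$V=Y\times U$. Impose the following conditions on $(y,u)$.
\begin{enumerate}
\item[(B1)] $u$ is zero or a root.
\item[(B2)] If $y=0$, then $u$ is not of the form $\pm(a_i-b_j)$.
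\item[(B3)] If $y\in E\cup-E$, then $u$ is not of the form
$\pm(c-a_i)$.
\item[(B4)] If $u$ is of the form $\pm(c-b_i)$, then $h_k\neq0$ and
$\eta_k(w)=0$ for some $k$.
\end{enumerate}
Lemma~\ref{conditions} applies to (B1)--(B3). The vectors satisfying
(B4) form the union of the subspaces $\{u\in\F z\}$, for $z$ not of the
form $\pm(c-b_i)$, and the subspaces $\{u=h_kz,\ \eta_k(w)=0\}$, for $z$
of that form and $1\leq k\leq m$. These have codimension at most $8$. By
Lemma~\ref{operations}(b), conditions (B1)--(B4) define the union of an
arrangement $\cB$ of constant rank.

The set consisting of $(0,c)$, all $(y,b_i)$ with $y\in E\cup-E$, and
all $(y,a_i)$ with $y\notin E\cup-E$ is $\cB$-intersecting. Its size is
$3|Y|+1$, which gives the lower bound.

For the upper bound, let $S$ be $\cB$-intersecting with $|S|>3|Y|$. Its
projection to $U$ has at least four elements. By (B1) and
Lemma~\ref{roots}, after translating and possibly negating $S$, we may
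assume that $S\subseteq Y\times X$. Let $C=\{y\mid(y,c)\in S\}$, and let
$Y_0$ be the set of $y$ above which $S$ has no point $(y,a_i)$ and no
point $(y,b_i)$. By (B2), above any other $y$ there are at most three
such points. Hence
\begin{equation}\label{count}
|S|\leq3(|Y|-|Y_0|)+|C|.
\end{equation}

Call $y=(w,h)\in C$ \emph{crowded} if $C$ contains some $y'=(w',h)$ with
$w'\neq w$. At most $3^m$ members of $C$ are not crowded. Let $y$ be
crowded, with $y'$ as above, and let $k$ satisfy $\eta_k(w-w')\neq0$.
The set $S$ contains no point $(y+e_k,a_i)$, by (B3) applied to its
difference with $(y,c)$. It contains no point $(y+e_k,b_i)$, by (B4)
applied to its difference with $(y',c)$. So $y+e_k\in Y_0$ for at least
$m/3$ values of $k$. Each member of $Y_0$ has the form $y+e_k$ for at
most $m$ pairs $(y,k)$. Therefore at most $3|Y_0|$ members of $C$ are
crowded, and (\ref{count}) gives
\[
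|S|\leq3|Y|+3^m=(3+3^{-N})|Y|.
\]
As $|V|=3^7|Y|$, the upper bound follows.
\end{proof}

\begin{lemma}\label{fourthirds}
There is an arrangement $\cD$ of rank $3$ with $\delta(\cD)=4/3$.
\end{lemma}
\begin{proof}
Take the six subspaces of $\F^4$ that are spanned by a single root. The
standard basis is $\cD$-intersecting, and Lemma~\ref{roots} shows that
no larger set is. So $\delta(\cD)=3^3\cdot4/3^4$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainSec}

Let $G$ be transitive of degree $n$. Failure of the EKR property is
witnessed by an intersecting set with more than $|G|/n$ elements.
Failure of the strict EKR property is witnessed by an intersecting set
with at least $|G|/n$ elements that is not a coset of a point
stabilizer. Since $|G|\leq n!$, such a set can be guessed and checked in
exponential time. So both problems belong to \cls{coNEXP}.

For hardness, we may increase the constants $r_1$ and $r_2$ so that
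$k=r_1+r_2-21$ is positive. Put $r=r_1+r_2+3k$ and $j=2k$. These are
absolute constants.

Given a circuit describing a graph $\Gamma$, construct $\cC$ and $N$ as
in Proposition~\ref{colouring}. With this value of $N$, construct $\cB$
as in Proposition~\ref{bonus}. Write
\[
\delta(\cC)=3^{r_1-15}\theta,\qquad \delta(\cB)=3^{r_2-6}\theta'.
\]
Then $1<\theta'\leq1+3^{-N}$. Also $\theta=1$ if $\Gamma$ is
$3$-colourable, and $\theta\leq1-3^{-N}$ otherwise, because
$\alpha(\cC)$ is an integer. By Lemmas~\ref{operations}(a)
and~\ref{fourthirds}, the arrangement $\cA=\cC\times\cB\times\cD^k$ has
rank $r$ and
\[
\delta(\cA)=3^k\theta\theta'(4/3)^k=2^j\theta\theta'.
\]
Let $G$ be the transitive group obtained from $\cA$ by
Theorem~\ref{realize}. It is constructed in polynomial time, and it has
derived length at most $3$ and exponent dividing $24$.

If $\Gamma$ is $3$-colourable, then $\rho(G)=\theta'>1$, so $G$ does not
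have the EKR property. If $\Gamma$ is not $3$-colourable, then
$\theta\theta'\leq1-3^{-2N}<1$, so $G$ has the strict EKR property.
Theorem~\ref{main} now follows from Theorem~\ref{succinct}.

\begin{proof}[of Corollary~\ref{uncond}]
We use the time hierarchy theorems~\cite[Chapter~3]{AB}. They imply that
$\cls{NP}\neq\cls{NEXP}$, and that some language in \cls{EXP} cannot be
decided in time $O(2^m)$ on inputs of length $m$.

If a \cls{coNEXP}-hard problem lies in \cls{coNP}, then
$\cls{NEXP}=\cls{NP}$, which is false. If it lies in \cls{NP}, then
$\cls{coNP}\subseteq\cls{coNEXP}\subseteq\cls{NP}$. So
$\cls{NP}=\cls{coNP}$ and we are back in the first case. Finally, the
language above reduces to either of our problems in time $O(m^c)$ for
some $c\geq 1$, and the last assertion holds with $\varepsilon=1/(2c)$.
\end{proof}

\section{Comments}\label{comments}

For the EKR property, the two primes in Theorem~\ref{main} cannot be
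reduced to one, since every transitive group of prime power degree has
this property~\cite{HKMM}. We do not know the complexity of the strict
EKR property for transitive $p$-groups. Our argument does not apply to
them, because Proposition~\ref{symmetrize} needs a group of signs whose
order is prime to the characteristic.

Theorem~\ref{main} also limits the character-theoretic method
of~\cite{MS}. The character table, and hence the spectrum of the
derangement graph, can be computed in time polynomial in $|G|$. Unless
$\cls{EXP}=\cls{NEXP}$, no test with such a running time decides either
property for all transitive groups.

The groups in Section~\ref{mainSec} that fail to have the EKR property
do so by an exponentially small margin. Theorem~\ref{realize} shows that
large margins are also hard to detect, in a weaker sense.

\begin{proposition}\label{approx}
For every constant $C>1$, it is \cls{NP}-hard to distinguish the
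transitive groups with the strict EKR property from those with
$\rho(G)\geq C$.
\end{proposition}
\begin{proof}
Fix $r$ with $3^r\geq2C$. It is \cls{NP}-hard to decide whether an
explicitly given graph with at least one edge is $3^r$-colourable. Let
$V$ be the space of functions from its vertex set to $\F_{3^r}$. For
each edge $\{x,y\}$ take the subspace $\{v\mid v(x)=v(y)\}$. This gives
an arrangement $\cA$ of rank $r$, and $V\setminus Z(\cA)$ is the set of
proper colourings.

If there is no proper colouring, then $\delta(\cA)=3^r$. If $v$ is a
proper colouring, then so are its non-zero multiples, and an
$\cA$-intersecting set meets each coset of $\F_{3^r}v$ at most once. In
this case $\delta(\cA)\leq1$. Now apply Theorem~\ref{realize} with $j=1$.
\end{proof}

We expect that Theorem~\ref{main} and Proposition~\ref{approx} have a
common strengthening.

\begin{conjecture}
For every constant $C>1$, it is \cls{coNEXP}-hard to distinguish the
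transitive groups with the strict EKR property from those with
$\rho(G)\geq C$.
\end{conjecture}

Finally, all the groups constructed here are imprimitive, and our
results say nothing about primitive groups. For them a characterization
of the kind sought in~\cite{MS} may well exist.

\end{document}
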